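\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{introdefn}[introthm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Cstar}{\ensuremath{\mathrm C^*}}
\newcommand{\T}{\mathrm T}
\newcommand{\M}{\mathrm M}
\newcommand{\dd}{\mathrm d}
\newcommand{\Int}{\operatorname{Int}}

\title{Weak tracial approximation of crossed products\\
by orthogonalizing Rokhlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliott, Li, Niu, and Wang proved that a crossed product by an amenable
group action with the weak Rokhlin property is weakly tracially
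approximated by finite direct sums of matrix algebras over hereditary
subalgebras of the coefficient algebra. We give a short proof of this
theorem. A single polar decomposition makes all the tower levels exactly
orthogonal and leaves their moduli unchanged. This produces the matrix
algebras without any lifting theorem for cones or order zero maps.

\medskip
\noindent\textbf{Keywords:} crossed product, weak Rokhlin property,
weak tracial approximation, polar decomposition.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Introduction}

Let a discrete group $\Gamma$ act on a compact space $X$. An open tower
with base $U$ and shape $D$ gives a copy of
$\M_{|D|}(\mathrm C_0(U))$ inside $\mathrm C(X)\rtimes\Gamma$. Niu showed
that, when such towers have almost invariant shapes and nearly fill
every invariant measure, these subalgebras approximate the crossed product
in a weak tracial sense \cite[Section~3]{Niu}. Elliott, Li, Niu, and Wang
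extended this to noncommutative coefficient algebras
\cite[Theorem~3.15]{ELNW}. That extension is the structure theorem on
which the crossed-product results of \cite{ELNW} are built, and the purpose
of this note is to prove it more simply. We first recall the two notions
involved; the notation is explained in Section~\ref{prelim}.

\subsubsection*{Weak tracial approximation}

\begin{introdefn}[{\cite[Definition~2.1]{ELNW}}]\label{def-TA}
Let $\mathcal S$ be a class of \Cstar-algebras. A unital \Cstar-algebra $B$
belongs to $\mathrm{TA}_0(\mathcal S)$ if $\T(B)\neq\emptyset$ and the
following holds. Given a finite set $\mathcal F\subseteq B$ and $\eps>0$,
one can find a subalgebra $C\subseteq B$ in $\mathcal S$, a positive element
$h\in C$ of norm one, and elements $x'\in B$, $x\in\mathcal F$, with
\[
 \|x-x'\|<\eps,\qquad \|[h,x']\|<\eps,\qquad hx'h\in C,\qquad
 \dd_\tau(1-h)<\eps
\]
for all $x\in\mathcal F$ and $\tau\in\T(B)$.
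\end{introdefn}

\subsubsection*{Weak Rokhlin property}

\begin{introdefn}[{\cite[Definition~3.4]{ELNW}}]\label{def-WRP}
Let $\alpha$ be an action of a countable discrete amenable group $\Gamma$
on a unital separable \Cstar-algebra $A$ with $\T(A)\neq\emptyset$. It has
the \emph{weak Rokhlin property} (WRP) if, whenever $D_1,\ldots,D_S$ are the
shapes of an exact tiling of $\Gamma$, one can find positive contractions
$c_1,\ldots,c_S\in A_\omega\cap A'$ whose translates $\alpha_g(c_s)$,
$1\leq s\leq S$, $g\in D_s$, are pairwise orthogonal and satisfy
\[
 1-\sum_{s=1}^S\sum_{g\in D_s}\alpha_g(c_s)\in J_{\T^\alpha(A)}.
\]
\end{introdefn}

\begin{introthm}[Elliott--Li--Niu--Wang; Theorem~\ref{main}]\label{intro-main}
Suppose that $\alpha$ has WRP, and put $B=A\rtimes_{\alpha,r}\Gamma$. Let
$\mathcal S$ be the class of algebras $\bigoplus_{s=1}^S\M_{n_s}(H_s)$ with
each $H_s\subseteq A$ hereditary. Given a finite set
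$\mathcal F\subseteq B$ and $\eps>0$, there exist a subalgebra
$C\subseteq B$ in $\mathcal S$ and a positive element $h\in A\cap C$ of norm
one with
\[
 \|[h,x]\|<\eps,\qquad \operatorname{dist}(hxh,C)<\eps,\qquad
 \dd_\tau(1-h)<\eps
\]
for all $x\in\mathcal F$ and $\tau\in\T(B)$. For $x\in\mathcal F\cap A$ one
also has $\operatorname{dist}(hxh,A\cap C)<\eps$. Moreover,
$B\in\mathrm{TA}_0(\mathcal S)$.
\end{introthm}

The difficulty is that the tower levels are orthogonal only in the
ultrapower, whereas $C$ must be an actual subalgebra of $B$ and $h$ must lie
in $A$. In \cite{ELNW} the levels are first lifted to orthogonal elements.
The matrix cone is then lifted by a relative version of Loring's recursive
construction \cite{Loring}, which keeps track of normalizers of $A$, and the
lifted cone is enlarged to a linking algebra
\cite[Lemmas~3.12 and~3.13]{ELNW}. The compressions are estimated at a
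coordinate by means of collar functions, and a further lemma
\cite[Lemma~2.8]{ELNW} supplies the elements $x'$. For finite groups, Fang
and Wang, building on Archey's thesis, had obtained a related approximation
through order zero maps \cite[Lemma~3.3 and Theorem~3.4]{FW}.

\subsubsection*{Orthogonalization of towers}

We do not lift the cone. We place all the approximate levels
$\alpha_g(b_s)\in A$ in one row $R$, take the polar decomposition $R=V|R|$,
and replace $|R|$ by the diagonal matrix of the levels. The entries
$y_{s,g}$ of the new row lie in $A$, have orthogonal ranges, and have modulus
exactly $\alpha_g(b_s)$. Hence, for fixed $s$, the elements $y_{s,g}u_g$ all
have the same modulus $b_s$, which is all that a matrix algebra over
$\overline{b_sAb_s}$ requires. The rest of the proof is also short. An
average over a F\o lner set replaces the collar, one algebraic identity in
the ultrapower replaces the compression estimates, and $x'$ is given by a
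formula.

The individual tools are classical. Orthogonalization by polar
decomposition is L\"owdin's method \cite{Lowdin}. Multiplying a polar part
by the square root of a smaller positive element is the device behind
\cite[Lemma~2.2]{KR}, and a variant occurs in \cite{ELNW} in connection with
locally finite nuclear dimension. Rows with diagonal Gram matrix are used to
produce orthogonal elements in \cite[Lemma~2.3]{RR}. F\o lner averaging is
standard. The overall plan of compressing by a tapered sum of levels comes
from \cite{Niu,ELNW}, and we follow \cite{ELNW} in the use of exact tilings
and of a final spectral cutoff. The contribution here is to orthogonalize
the levels inside $A$ with their moduli fixed, and to draw the resulting
simplifications. No result of \cite{ELNW} is used. Apart from textbook
facts, we quote only the tiling theorem below, which supplies the tilings
to which Definition~\ref{def-WRP} is applied.

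\subsection{Notation and preliminaries}\label{prelim}

The tracial states of $A$ form the set $\T(A)$, and the $\alpha$-invariant
ones form $\T^\alpha(A)$. For $a\geq0$ we put
$\dd_\tau(a)=\lim_n\tau(a^{1/n})$. The canonical unitaries of
$B=A\rtimes_{\alpha,r}\Gamma$ satisfy $u_gau_g^*=\alpha_g(a)$, so every
tracial state of $B$ restricts to an element of $\T^\alpha(A)$. If $\Gamma$
is amenable and $\T(A)\neq\emptyset$, averaging gives an invariant tracial
state of $A$. Composing it with the conditional expectation $B\to A$ shows
that $\T(B)\neq\emptyset$.

Let $\omega$ be a free ultrafilter on $\mathbb N$, and let
$A_\omega\subseteq B_\omega$ be the norm ultrapowers. They contain $A$ and
$B$ as constant sequences, and $\alpha_g$ acts on $A_\omega$ by conjugation
with $u_g$. The ideal $J_{\T^\alpha(A)}$ consists of the classes
$[(a_m)]\in A_\omega$ with
\[
 \lim_{m\to\omega}\ \sup_{\rho\in\T^\alpha(A)}\rho(a_m^*a_m)=0.
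\]
We use the inequality $\|a-b\|\leq\|a^2-b^2\|^{1/2}$ for $a,b\geq0$, a
consequence of the operator monotonicity of the square root.

An \emph{exact tiling} of $\Gamma$ is a partition of $\Gamma$ into right
translates of finitely many nonempty finite sets, called its \emph{shapes}.
For finite $L,D\subseteq\Gamma$, let $\Int_L(D)=\{g\in D:Lg\subseteq D\}$.

\begin{thm}[Downarowicz--Huczek--Zhang
{\cite[Theorem~4.3 and Lemma~2.6]{DHZ}}]\label{tiling}
Let $\Gamma$ be a countable amenable group, let $L\subseteq\Gamma$ be finite,
and let $\beta>0$. Then $\Gamma$ has an exact tiling in which every shape
$D$ satisfies $|\Int_L(D)|\geq(1-\beta)|D|$.
\end{thm}

The reference treats infinite groups; a finite group is tiled by the one
shape $\Gamma$.

\section{Orthogonalization and tower algebras}

The first lemma involves no action.

\begin{lem}[Orthogonalization with fixed moduli]\label{orth}
Let $b_1,\ldots,b_n$ and $p_1,\ldots,p_n$ be positive contractions in a
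unital \Cstar-algebra $A$, with $p_ib_i=b_i$ and
$\eta:=\sum_{i\neq j}\|p_ip_j\|<1$. Then there are $y_1,\ldots,y_n\in A$
such that
\[
 y_i^*y_j=\delta_{ij}\,b_i^2,\qquad \|y_i-b_i\|\leq\eta^{1/2}.
\]
\end{lem}

\begin{proof}
Consider the row $R=(b_1,\ldots,b_n)$ and the matrix
$\Delta=\operatorname{diag}(b_1,\ldots,b_n)$. Let $N\in\M_n(A)$ have zero
diagonal and off-diagonal entries $p_ip_j$. Then $N=N^*$, $\|N\|\leq\eta$,
and $R^*R=\Delta(1+N)\Delta$. Hence
\begin{equation}\label{gram}
 (1-\eta)\Delta^2\leq|R|^2,\qquad \big\||R|^2-\Delta^2\big\|\leq\eta.
\end{equation}
Let $R=V|R|$ be the polar decomposition in a faithful unital representation
of $A$, and put $(y_1,\ldots,y_n)=Y=V\Delta$.

For $\delta>0$ let $f_\delta=|R|(|R|+\delta)^{-1}$. The first inequality in
\eqref{gram} gives
\[
 \|(1-f_\delta)\Delta\|\leq(1-\eta)^{-1/2}\big\|(1-f_\delta)|R|\big\|
 \leq(1-\eta)^{-1/2}\delta,
\]
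so $f_\delta\Delta\to\Delta$ in norm as $\delta\to0$. Therefore
$Y=\lim_\delta R(|R|+\delta)^{-1}\Delta$ has its entries in $A$. Since
$V^*Vf_\delta=f_\delta$, we also get $V^*V\Delta=\Delta$, and thus
$Y^*Y=\Delta^2$. Finally, the second inequality in \eqref{gram} gives
$\|Y-R\|\leq\big\|\Delta-|R|\big\|\leq\eta^{1/2}$.
\end{proof}

Because the moduli are unchanged, the canonical unitaries carry all the
levels of a tower back to exactly the same base.

\begin{lem}[Tower algebras]\label{tower}
Let $\alpha$ be an action of a discrete group $\Gamma$ on a unital
\Cstar-algebra $A$. Let $D_1,\ldots,D_S\subseteq\Gamma$ be finite and
nonempty, and let $I=\{(s,g):1\leq s\leq S,\ g\in D_s\}$. Suppose that
$b_s,p_s\in A$ are positive contractions with $p_sb_s=b_s$ and
\[
 \eta:=\sum_{(s,g)\neq(s',g')\text{ in }I}
       \|\alpha_g(p_s)\alpha_{g'}(p_{s'})\|<1.
\]
Then there are $y_{s,g}\in A$, $(s,g)\in I$, with
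$\|y_{s,g}-\alpha_g(b_s)\|\leq\eta^{1/2}$, such that
\[
 C=\overline{\operatorname{span}}
 \{\,y_{s,g}\,a\,u_gu_{g'}^*\,y_{s,g'}^*:
     a\in A,\ 1\leq s\leq S,\ g,g'\in D_s\,\}
\]
is a \Cstar-subalgebra of $A\rtimes_{\alpha,r}\Gamma$ isomorphic to
$\bigoplus_{s=1}^S\M_{|D_s|}(\overline{b_sAb_s})$.
\end{lem}

\begin{proof}
Obtain the $y_{s,g}$ by applying Lemma~\ref{orth} to the elements
$\alpha_g(b_s)$ and $\alpha_g(p_s)$, $(s,g)\in I$. Since
$u_g^*\alpha_g(b_s)^2u_g=b_s^2$, the row $W=(y_{s,g}u_g)_{(s,g)\in I}$
satisfies
\[
 W^*W=\Lambda^2,\qquad
 \Lambda=\operatorname{diag}(b_s)_{(s,g)\in I}.
\]
Thus $\|Ww\|=\|\Lambda w\|$ for every matrix $w$ of compatible size, and
using this twice gives $\|WzW^*\|=\|\Lambda z\Lambda\|$. It follows that
\[
 \Lambda z\Lambda\longmapsto WzW^*,\qquad
 z\in\bigoplus_{s=1}^S\M_{|D_s|}(A)\subseteq\M_{|I|}(A),
\]
is a well-defined linear isometry. It preserves adjoints, and it preserves
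products because $W^*W=\Lambda^2$. Its domain is dense in
$\bigoplus_s\M_{|D_s|}(\overline{b_sAb_s})$, and its range is dense in $C$
because $u_gA=Au_g$. So it extends to the required isomorphism.
\end{proof}

\section{From the weak Rokhlin property to weak tracial approximation}

We prove Theorem~\ref{intro-main} in a slightly sharper form, in which $x'$
need only be multiplied by $h$ on one side.

\begin{thm}\label{main}
Suppose that $\alpha$ has WRP, and let $B$ and $\mathcal S$ be as in
Theorem~\ref{intro-main}. Given a finite set $\mathcal F\subseteq B$ and
$\eps>0$, there exist a subalgebra $C\subseteq B$ in $\mathcal S$, a
positive element $h\in A\cap C$ of norm one, and elements $x'\in B$,
$x\in\mathcal F$, such that
\begin{enumerate}
\item[(1)] $\|x-x'\|<\eps$, $\|[h,x]\|<\eps$, and $\|[h,x']\|<\eps$;
\item[(2)] $x'h\in C$, and $x'h\in A\cap C$ if $x\in A$;
\item[(3)] $\dd_\tau(1-h)<\eps$ for all $\tau\in\T(B)$.
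\end{enumerate}
In particular, $hxh$ is within $\eps$ of the element $hx'h$ of $C$, this
element lies in $A\cap C$ if $x\in A$, and
$B\in\mathrm{TA}_0(\mathcal S)$.
\end{thm}

\begin{proof}
We may assume that $\eps<1$. Choose a finite set $K\subseteq\Gamma$
containing the identity $e$ and, for each $x\in\mathcal F$, a sum
$x^\circ=\sum_{t\in K}a_{x,t}u_t$ with $a_{x,t}\in A$ and
$\|x-x^\circ\|<\eps/4$. If $x\in A$, take $x^\circ=x$. Fix $M\geq1$ with
$\sum_t\|a_{x,t}\|\leq M$ for all $x\in\mathcal F$. Amenability gives a
nonempty finite set $E\subseteq\Gamma$, and Theorem~\ref{tiling} then gives
an exact tiling with shapes $D_1,\ldots,D_S$, such that
\[
 |tE\mathbin\triangle E|<\frac{\eps}{8M}|E|\quad(t\in K),\qquad
 |D_s^\circ|\geq\Big(1-\frac\eps4\Big)|D_s|,
 \quad\text{where }D_s^\circ=\Int_{KE}(D_s).
\]
Let $c_1,\ldots,c_S$ be given by WRP for this tiling, and put
\[
 b_s=(2c_s-1)_+^{1/2},\qquad p_s=\min\{2c_s,1\},\qquad
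 q_{s,g}=\alpha_g(b_s^2)\quad(g\in D_s).
\]
Then $p_sb_s=b_s$, and all translates of $b_s$ commute with $A$. Both
functions of $c_s$ vanish at zero, so the elements $\alpha_g(p_s)$,
$1\leq s\leq S$, $g\in D_s$, are pairwise orthogonal, and so are the
$q_{s,g}$.

\medskip
\noindent\emph{Step 1: an almost central element.}
Define positive contractions in $A_\omega\cap A'$ by
\[
 q=\sum_{s=1}^S\sum_{g\in D_s^\circ}q_{s,g},\qquad
 k=\frac1{|E|}\sum_{r\in E}\alpha_r(q).
\]
By the definition of $D_s^\circ$,
\begin{equation}\label{span}
 k\in\operatorname{span}\{q_{s,g}:1\leq s\leq S,\ g\in\Int_K(D_s)\}.
\end{equation}
For $t\in K$, therefore, $k$ and $\alpha_t(k)$ both lie in the span of the
orthogonal elements $q_{s,g}$, and so they commute. Also
$\|\alpha_t(k)-k\|\leq|tE\mathbin\triangle E|/|E|$. The function
\[
 \psi(\lambda)=\min\{(4\lambda-1)_+,1\},\qquad 0\leq\lambda\leq1,
\]
has Lipschitz constant $4$. Working in the commutative \Cstar-algebra
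generated by $k$ and $\alpha_t(k)$, we get
$\|[\psi(k),u_t]\|=\|\psi(\alpha_t(k))-\psi(k)\|<\eps/(2M)$. Since $\psi(k)$
commutes with $A$,
\begin{equation}\label{comm}
 \|[\psi(k),x^\circ]\|<\eps/2,\qquad x\in\mathcal F.
\end{equation}

\medskip
\noindent\emph{Step 2: the approximating algebras.}
Represent each $c_s$ by a sequence of positive contractions $c_{s,m}\in A$,
and form $b_{s,m}$ and $p_{s,m}$ from $c_{s,m}$ by the formulas above. The
corresponding numbers $\eta_m$ of Lemma~\ref{tower} tend to zero along
$\omega$. Discard the indices with $\eta_m\geq1$, which form a set not in
$\omega$. For the others, Lemma~\ref{tower} gives subalgebras
$C_m\subseteq B$ in $\mathcal S$ and elements $y_{s,g,m}\in A$ with
$[(y_{s,g,m})_m]=\alpha_g(b_s)$.

For $a\in A$, $t\in K$, and $g\in\Int_K(D_s)$, we have
\begin{equation}\label{key}
 au_t\,q_{s,g}=\alpha_{tg}(b_s)\,au_t\,\alpha_g(b_s)
 =\big[(y_{s,tg,m}\,au_t\,y_{s,g,m}^*)_m\big].
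\end{equation}
The $m$th term on the right belongs to $C_m$, and to $A\cap C_m$ if $t=e$.
By \eqref{span}, each $x^\circ k$, $x\in\mathcal F$, is thus represented by
a sequence $z_{x,m}\in C_m$, with $z_{x,m}\in A\cap C_m$ if $x\in A$. Taking
$a=1$ and $t=e$ shows that $k$ lies in the image of the \Cstar-algebra
$\prod_m(A\cap C_m)$. Hence $k$ is represented by positive contractions
$k_m\in A\cap C_m$.

\medskip
\noindent\emph{Step 3: the trace estimate.}
Let $\tau_m\in\T(B)$ be any sequence, and let
$\tau([(w_m)])=\lim_{m\to\omega}\tau_m(w_m)$ be the associated tracial state
of $B_\omega$. Put $Q=\sum_s\sum_{g\in D_s}\alpha_g(c_s)$. Each $\tau_m|_A$
is invariant and $1-Q\in J_{\T^\alpha(A)}$, so $\tau(Q)=1$ by the
Cauchy--Schwarz inequality. Orthogonality gives
$\sum_{s,g}q_{s,g}=(2Q-1)_+\geq2Q-1$. Since $\tau$ is invariant under
conjugation by each $u_g$, we obtain $\sum_s|D_s|\tau(b_s^2)\geq1$ and
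\[
 \tau(k)=\tau(q)=\sum_{s=1}^S|D_s^\circ|\,\tau(b_s^2)\geq1-\frac\eps4.
\]
The sequence $(\tau_m)$ was arbitrary, so
\begin{equation}\label{trace}
 \lim_{m\to\omega}\ \sup_{\sigma\in\T(B)}\sigma(1-k_m)\leq\frac\eps4.
\end{equation}

\medskip
\noindent\emph{Step 4: the choice of a coordinate.}
Let $\theta(\lambda)=1/\max\{\lambda,1/4\}$, so that
$\lambda\theta(\lambda)\psi(\lambda)=\psi(\lambda)$. Put
\[
 h_m=\psi(k_m)\in A\cap C_m,\qquad
 x_m'=x^\circ+(z_{x,m}-x^\circ k_m)\,\theta(k_m).
\]
Then $x_m'h_m=z_{x,m}\,(\theta\psi)(k_m)$. As $\theta\psi$ vanishes at zero,
this element belongs to $C_m$, and to $A\cap C_m$ if $x\in A$. Moreover,
$[(h_m)]=\psi(k)$ and $[(x_m')]=x^\circ$ in $B_\omega$. By \eqref{comm} and
\eqref{trace}, there is an index $m$ such that
\[
 \|x-x_m'\|<\frac\eps4,\qquad \|[h_m,x_m']\|<\frac\eps2,\qquad
 \sigma(1-k_m)<\frac\eps2
\]
for all $x\in\mathcal F$ and $\sigma\in\T(B)$. Take $C=C_m$, $h=h_m$, and
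$x'=x_m'$. Then (1) and (2) hold. The function $1-\psi$ vanishes on
$[1/2,1]$, so $(1-h)^{1/n}\leq2(1-k_m)$ for all $n$, and (3) follows.
Finally, $\T(B)\neq\emptyset$ and $\eps<1$, so (3) shows that $1-h$ is not
invertible. Hence $\|h\|=1$.
\end{proof}

\begin{rem}[The form of the models]
Some applications in \cite{ELNW} use two features of the models that are not
part of Theorem~\ref{intro-main}, and both are present here. First, the
isomorphism of Lemma~\ref{tower} carries the diagonal corner indexed by
$(s,g)$ onto $\overline{y_{s,g}Ay_{s,g}^*}$, a hereditary subalgebra of $A$.
Second, if $\Gamma$ is infinite, the matrix sizes can be made as large as
desired. Indeed, $D_s^\circ\neq\emptyset$ forces $|D_s|\geq|K|$, and $K$ can
be enlarged at the outset.
\end{rem}

\end{document}
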